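\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{\textsc{Largest integral simplices with one interior integral point: A short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\mathcal{S}^d(1)}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Averkov, Kr\"umpelmann and Nill found the sharp bounds on the volume, the face volumes and the barycentric coordinates for integral simplices with a single interior integral point, and thereby proved a conjecture of Hensley. We give a short proof of these bounds and of their equality cases, using only Minkowski's theorem on linear forms and the inequality of arithmetic and geometric means. The nonlinear optimization in the original proof is replaced by one step: the two smallest barycentric coordinates are merged. The argument also shows that, from dimension four on, the simplex with the largest $l$-dimensional face is unique for every $l\ge1$, which answers a question of the same authors.
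\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary: 52B20, Secondary: 11H06, 26D15.

\smallskip
\noindent\emph{Keywords:} barycentric coordinates; integral simplex; majorization; Sylvester sequence; volume

\section{Introduction}

\subsection*{Background information}

This note concerns the family $\Sd$ of $d$-dimensional simplices in $\R^d$ that have their vertices in $\Z^d$ and exactly one point of $\Z^d$ in their interior. Further notation is fixed in Section~\ref{sec:results}. The extremal members of the family are built from the \emph{Sylvester sequence} $2,3,7,43,\ldots$, defined by
\[
 s_1:=2,\qquad s_j:=1+s_1\cdots s_{j-1}\quad(j\ge2).
\]
Hensley \cite{Hen83} proved that the volume is bounded on $\Sd$. He conjectured that $\conv(o,s_1e_1,\ldots,s_de_d)$ is the member most asymmetric about its interior integral point. His volume bound was improved in \cite{LZ91,Pik01,Ave12}. The candidate for the largest volume was the simplex
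\[
 S^d_1:=\conv\bigl(o,s_1e_1,\ldots,s_{d-1}e_{d-1},2(s_d-1)e_d\bigr)
\]
of Zaks, Perles and Wills \cite{ZPW82}, which Nill \cite{Nil07} showed to be optimal among reflexive simplices for $d\ge3$. Averkov, Kr\"umpelmann and Nill \cite{AKN15} settled both problems for all of $\Sd$.

Their proof starts from two results of \cite{Ave12} on the barycentric coordinates $\beta_1\ge\ldots\ge\beta_{d+1}$ of the interior integral point. These coordinates satisfy a system of product-sum inequalities, and face volumes are bounded in terms of the products $\beta_a\cdots\beta_d$. Most of the work then goes into minimizing these products. Following Izhboldin and Kurliandchik \cite{IK95}, one perturbs a minimizer until finitely many candidates remain, and one compares the candidates by growth estimates and further inductions \cite[Lemma~4.2 and Theorem~4.3]{AKN15}. Single coordinates are treated by a second method, due to Soundararajan \cite{Sou05}. The bounds have been extended to more singular toric varieties by Ambro \cite{Amb16} and Zou \cite{Zou24}. Zou's treatment of the product $\beta_1\cdots\beta_d$ again proceeds by perturbation and comparison.

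\subsection*{Overview of new results and related open questions}

We prove the two main theorems of \cite{AKN15}, numbered 2.1 and 2.2 there and here, with all their equality statements and without solving an optimization problem. We also obtain slightly more. For $d\ge4$, it is shown in \cite{AKN15} that $S_1^d$ is the only simplex with a largest possible $l$-dimensional face when $l=1$ or $l=d$, and the intermediate values of $l$ are left as a question. A single argument below covers all $l$. We do not revisit the applications to dual simplices, general polytopes and toric varieties given in \cite{AKN15}.

The corresponding volume problem for arbitrary integral polytopes with $k\ge1$ interior integral points remains open in general. A nearly optimal bound for simplices is proved in \cite{AKN20}, and dimension three is treated in the recent preprint \cite{LTTZ26}.

\subsection*{Organization of the paper and proof ideas}

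Section~\ref{sec:results} states the theorems. Section~\ref{sec:background} supplies two tools, with proofs. The first derives both results of \cite{Ave12} mentioned above from one application of Minkowski's theorem. The second is a classical lemma that turns lower bounds on sums into a lower bound on a product.

In Section~\ref{sec:bary} we use the second tool twice. The first use shows that $(\beta_1,\ldots,\beta_{d+1})$ is majorized by $(1/s_1,\ldots,1/s_d,1/(s_{d+1}-1))$, which is known. The second use rests on the main new observation: for $d\ge3$, the shorter vector
\[
 (\beta_1,\ldots,\beta_{d-1},\ \beta_d+\beta_{d+1})
\]
is majorized by the corresponding vector for dimension $d-1$. Since $2\beta_d\ge\beta_d+\beta_{d+1}$, the sharp bounds on all products $\beta_a\cdots\beta_d$ follow at once. Section~\ref{sec:proofs} deduces the theorems and identifies the extremal simplices.

\section{Main results}\label{sec:results}

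\subsection*{Basic notation and terminology}

We write $o$ for the origin and $e_1,\ldots,e_d$ for the standard basis of $\R^d$. The relation $P\cong Q$ means that some affine bijection of $\R^d$ maps $\Z^d$ onto $\Z^d$ and $P$ onto $Q$.

Let $T=\conv(w_0,\ldots,w_l)$ be an $l$-dimensional integral simplex, and let $L$ be the span of the vectors $w_i-w_0$. We put
\[
 \Vol(T):=|\det(w_1-w_0,\ldots,w_l-w_0)|,
\]
where the determinant is computed in a basis of the lattice $L\cap\Z^d$. This is a positive integer. The volume of $T$ relative to that lattice is $\vol_\Z(T):=\Vol(T)/l!$, and for $l=d$ this is the ordinary volume.

Throughout, $S\in\Sd$ has vertices $v_1,\ldots,v_{d+1}$ and interior integral point $p$. The vertices are numbered so that the barycentric coordinates of $p$ are sorted:
\[
 p=\sum_{i=1}^{d+1}\beta_iv_i,\qquad \sum_{i=1}^{d+1}\beta_i=1,\qquad \beta_1\ge\ldots\ge\beta_{d+1}>0 .
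\]
We abbreviate
\[
 r_j:=\beta_j+\ldots+\beta_{d+1},\qquad t_j:=s_j-1 .
\]

\subsection*{Bounds for $\Sd$}

For $j\in\{1,\ldots,d+1\}$, define $c_1\le\ldots\le c_{d+1}$ and a simplex $T^d_{1,j}$ by
\begin{equation}\label{eq:c}
 c_i:=\begin{cases}s_i&\text{if } i<j,\\ (d-j+2)\,t_j&\text{if } i\ge j,\end{cases}
 \qquad T^d_{1,j}:=\conv(o,c_1e_1,\ldots,c_de_d).
\end{equation}
Thus $T^d_{1,d}=S^d_1$, and $T^d_{1,d+1}$ is Hensley's simplex. These simplices lie in $\Sd$ by Remark~\ref{rem:examples}.

\begin{theorem}\label{thm:bary}
For $d\ge1$, $S\in\Sd$ and $j\in\{1,\ldots,d+1\}$, we have
\begin{equation}\label{eq:bary}
 \beta_j\ge\frac1{(d-j+2)(s_j-1)} .
\end{equation}
\begin{itemize}
\item[(a)] The simplex $T^d_{1,j}$ attains this bound.
\item[(b)] The bound is attained precisely when $\beta_i=1/c_i$ for all $i$, with $c_i$ as in \eqref{eq:c}.
\item[(c)] If $j=d+1$, it is attained precisely when $S\cong T^d_{1,d+1}$.
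\end{itemize}
\end{theorem}

The case $j=d+1$ is Hensley's conjecture. Indeed, the coefficient of asymmetry of $S$ about $p$ is the least $\alpha>0$ such that $p-(v_i-p)/\alpha\in S$ for all $i$. The $i$-th barycentric coordinate of this point is $((\alpha+1)\beta_i-1)/\alpha$, and the others are positive. So the coefficient equals $1/\beta_{d+1}-1$. By the theorem it is at most $s_{d+1}-2$, with equality only for Hensley's simplex.

\begin{theorem}\label{thm:vol}
For $d\ge3$, $S\in\Sd$ and $l\in\{1,\ldots,d\}$, every $l$-dimensional face $F$ of $S$ satisfies
\begin{equation}\label{eq:vol}
 \vol_\Z(F)\le\frac{2(s_d-1)^2}{l!\,(s_{d-l+1}-1)} .
\end{equation}
In particular, the volume of $S$ is at most $2(s_d-1)^2/d!$.
\begin{itemize}
\item[(a)] For each $l$, some face of $S^d_1$ attains this bound.
\item[(b)] If $d\ge4$ and a face of $S$ attains the bound, for any one value of $l$, then $S\cong S^d_1$.
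\end{itemize}
\end{theorem}

\section{Background results}\label{sec:background}

The only result we import from the geometry of numbers is the following.

\begin{theorem}[Minkowski's theorem on linear forms; {\cite[Chapter III]{Cas97}}]\label{thm:mink}
Let $L\subseteq\R^d$ be an $n$-dimensional subspace spanned by integral vectors. Let $\varphi_1,\ldots,\varphi_n$ be linear forms on $L$ whose determinant in a basis of $L\cap\Z^d$ has absolute value $\Delta>0$. If $\gamma_1,\ldots,\gamma_n>0$ and $\gamma_1\cdots\gamma_n\ge\Delta$, then some nonzero $z\in L\cap\Z^d$ satisfies
\[
 |\varphi_i(z)|<\gamma_i\quad(i<n),\qquad|\varphi_n(z)|\le\gamma_n .
\]
\end{theorem}

When $\gamma_1\cdots\gamma_n>\Delta$, we may decrease $\gamma_n$ slightly and so make all $n$ inequalities strict.

By definition, the Sylvester numbers are pairwise coprime, $t_1=1$ and $t_{j+1}=s_jt_j$. Hence $1/s_j=1/t_j-1/t_{j+1}$, and for $i\le j$ we get
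\begin{equation}\label{eq:syl}
 s_i\cdots s_{j-1}=\frac{t_j}{t_i},\qquad \frac1{s_i}+\ldots+\frac1{s_{j-1}}=\frac1{t_i}-\frac1{t_j}.
\end{equation}

\begin{remark}\label{rem:examples}
By \eqref{eq:syl}, the numbers in \eqref{eq:c} satisfy $\sum_{i=1}^{d+1}1/c_i=1$. So a point $n\in\Z^d$ is interior to $T^d_{1,j}$ exactly when all $n_i\ge1$ and $\sum_{i=1}^d(n_i-1)/c_i<1/c_{d+1}$. Since $c_i\le c_{d+1}$, the only such point is $(1,\ldots,1)$. Its barycentric coordinates are $1/c_1,\ldots,1/c_{d+1}$.
\end{remark}

The next lemma combines Theorems~1.1 and~3.7 of \cite{Ave12}. Its proof is Averkov's argument for the first of these, with the base point $w$ allowed to vary.

\begin{lemma}\label{lem:geom}
Let $w\in S\cap\Z^d$ have barycentric coordinates $\omega_1,\ldots,\omega_{d+1}$. Let $I\subseteq\{1,\ldots,d+1\}$ be a nonempty set with $\rho:=\sum_{k\notin I}\omega_k>0$, and put $T:=\conv(\{w\}\cup\{v_i:i\in I\})$. Then
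\[
 \Vol(T)\prod_{i\in I}\beta_i\le\rho .
\]
\end{lemma}

\begin{proof}
Since $\rho>0$, the vectors $v_i-w$ with $i\in I$ are linearly independent. Let $L$ be their span. For $z=\sum_{i\in I}z_i(v_i-w)\in L$, put
\[
 \sigma(z):=\sum_{i\in I}z_i,\qquad\varphi_i(z):=z_i-\omega_i\sigma(z)\quad(i\in I).
\]
The barycentric coordinates of $p+z$ are then
\[
 \beta_i+\varphi_i(z)\quad(i\in I),\qquad\beta_k-\omega_k\sigma(z)\quad(k\notin I).
\]
In the variables $z_i$, the matrix of the forms $\varphi_i$ is the identity minus a matrix of rank at most one, and its determinant is $1-\sum_{i\in I}\omega_i=\rho$. In a basis of $L\cap\Z^d$ the determinant is therefore $\pm\rho/\Vol(T)$.

If the lemma failed, Theorem~\ref{thm:mink} would give a nonzero $z\in L\cap\Z^d$ with $|\varphi_i(z)|<\beta_i$ for all $i\in I$. Replacing $z$ by $-z$ if necessary, we may assume $\sigma(z)\le0$. Then all barycentric coordinates of $p+z$ are positive, so $S$ has a second interior integral point, a contradiction.
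\end{proof}

Taking $w=p$ and $I=\{1,\ldots,j-1\}$, and using $\Vol(T)\ge1$, we obtain the \emph{product-sum inequalities}
\begin{equation}\label{eq:ps}
 \beta_1\cdots\beta_{j-1}\le r_j\qquad(2\le j\le d+1).
\end{equation}
Taking $w=v_{i_{l+1}}$ and $I=\{i_1,\ldots,i_l\}$, we obtain for each face $F=\conv(v_{i_1},\ldots,v_{i_{l+1}})$ the bound
\begin{equation}\label{eq:face}
 \Vol(F)\le\frac1{\beta_{i_1}\cdots\beta_{i_l}} .
\end{equation}
For $F=S$ this is a case of \cite[Lemma~5]{Pik01}.

Our second tool is a standard case of the inequality of Karamata, Tomi\'c and Weyl from the theory of majorization; see \cite{MOA11}. We include the usual proof.

\begin{lemma}\label{lem:major}
Let $x,y\in\R^n$ have positive entries. Suppose that, for each $m\in\{1,\ldots,n\}$, any $m$ entries of $x$ add up to at least the sum of the last $m$ entries of $y$. Then $x_1\cdots x_n\ge y_1\cdots y_n$. If equality holds, then $y$ is the non-increasing rearrangement of $x$.
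\end{lemma}

\begin{proof}
We may assume $x_1\ge\ldots\ge x_n$. The numbers $D_k:=\sum_{i=k}^n(x_i-y_i)$ are nonnegative, so summation by parts gives
\[
 n-\sum_{i=1}^n\frac{y_i}{x_i}=\sum_{i=1}^n\frac{x_i-y_i}{x_i}
 =\frac{D_1}{x_1}+\sum_{k=2}^nD_k\Bigl(\frac1{x_k}-\frac1{x_{k-1}}\Bigr)\ge0 .
\]
The ratios $y_i/x_i$ thus have arithmetic mean at most $1$. Hence their product is at most $1$, and it equals $1$ only if every ratio is $1$.
\end{proof}

\section{Bounds on barycentric coordinates}\label{sec:bary}

\subsection*{Sums of barycentric coordinates}

The following proposition is essentially \cite[Lemma~4.5]{AKN15}, which adapts Soundararajan's proof \cite{Sou05} of Curtiss's theorem on unit fractions \cite{Cur22}. The induction below is a variant of that proof. Arguments of this form are familiar from the problem literature on unit fractions, and we claim no novelty for it.

\begin{proposition}\label{prop:sums}
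For $j\in\{1,\ldots,d+1\}$ we have $r_j\ge1/t_j$. Equality implies $\beta_i=1/s_i$ for all $i<j$.
\end{proposition}

\begin{proof}
We use induction on $j$, starting from $r_1=1=1/t_1$. Let $j\ge2$ and suppose that $r_j\le1/t_j$. For every $i<j$, the induction hypothesis and \eqref{eq:syl} give
\[
 \beta_i+\ldots+\beta_{j-1}=r_i-r_j\ge\frac1{t_i}-\frac1{t_j}=\frac1{s_i}+\ldots+\frac1{s_{j-1}} .
\]
As the $\beta_i$ are sorted, Lemma~\ref{lem:major} applies to $(\beta_1,\ldots,\beta_{j-1})$ and $(1/s_1,\ldots,1/s_{j-1})$. Together with \eqref{eq:ps}, it yields
\[
 \frac1{t_j}=\frac1{s_1\cdots s_{j-1}}\le\beta_1\cdots\beta_{j-1}\le r_j\le\frac1{t_j}.
\]
So $r_j=1/t_j$, and the equality case of the lemma gives $\beta_i=1/s_i$ for $i<j$.
\end{proof}

\subsection*{Products of barycentric coordinates}

The products that govern face volumes omit the factor $\beta_{d+1}$. We bring this coordinate back in by replacing $2\beta_d$ with $r_d=\beta_d+\beta_{d+1}$.

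\begin{proposition}\label{prop:products}
For $d\ge3$ and $a\in\{1,\ldots,d\}$ we have
\[
 \beta_a\cdots\beta_d\ge\frac{t_a}{2t_d^2}.
\]
If $d\ge4$, equality implies $\beta_d=1/(2t_d)$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:major} for
\[
 x:=(\beta_a,\ldots,\beta_{d-1},r_d),\qquad
 y:=\Bigl(\frac1{s_a},\ldots,\frac1{s_{d-1}},\frac1{t_d}\Bigr).
\]
By \eqref{eq:syl}, the last $m$ entries of $y$ add up to $1/t_{d-m+1}$. Choose any $m$ entries of $x$.

If $r_d$ is chosen, their sum is a sum of $m+1$ of the $\beta_i$. By Proposition~\ref{prop:sums}, it is at least $r_{d-m+1}\ge1/t_{d-m+1}$.

If $r_d$ is not chosen, then $m\le d-1$ and their sum is at least
\begin{equation}\label{eq:merge}
 \beta_{d-m}+\ldots+\beta_{d-1}\ge\frac m{m+2}\,r_{d-m}\ge\frac m{(m+2)\,t_{d-m}}\ge\frac1{s_{d-m}t_{d-m}}=\frac1{t_{d-m+1}} .
\end{equation}
The first inequality holds because the left side consists of the $m$ largest of the $m+2$ terms of $r_{d-m}$. The second is Proposition~\ref{prop:sums}. The third is equivalent to $m\,t_{d-m}\ge2$. This is clear for $m\ge2$, and for $m=1$ it holds because $d\ge3$.

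Lemma~\ref{lem:major} now gives
\[
 2\beta_a\cdots\beta_d\ge\beta_a\cdots\beta_{d-1}r_d\ge\frac1{s_a\cdots s_{d-1}t_d}=\frac{t_a}{t_d^2}.
\]
In case of equality, $r_d=2\beta_d$ and $x$ is a rearrangement of $y$, so some entry of $x$ equals $1/t_d$. For $d\ge4$ we have $s_{d-1}>3$, and hence $\beta_{d-1}\ge r_{d-1}/3\ge1/(3t_{d-1})>1/t_d$. That entry must therefore be $r_d$, which gives $\beta_d=1/(2t_d)$.
\end{proof}

\section{Proofs of results for $\Sd$ (Theorems~\ref{thm:bary} and~\ref{thm:vol})}\label{sec:proofs}

To recover a simplex from its barycentric coordinates we use, as in \cite[Section~5]{AKN15}, that the Sylvester numbers are coprime.

\begin{lemma}\label{lem:integral}
Let $1\le k\le d$, and suppose that $\beta_i=1/s_i$ for $i\le k$. Put
\[
 q:=t_{k+1}\sum_{i>k}\beta_iv_i,\qquad f_i:=\frac{v_i-q}{s_i}\quad(i\le k).
\]
Then $q,f_1,\ldots,f_k\in\Z^d$ and $p=q+f_1+\ldots+f_k$.
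\end{lemma}

\begin{proof}
Write $t:=t_{k+1}=s_1\cdots s_k$. The point $q=tp-\sum_{i\le k}(t/s_i)v_i$ is integral, and hence so is each $s_if_i$. By \eqref{eq:syl},
\[
 p=\frac qt+\sum_{i\le k}\frac{v_i}{s_i}=q+\sum_{i\le k}f_i .
\]
Fix $i\le k$ and multiply this equation by $t/s_i$. All terms other than $(t/s_i)f_i$ are then integral, so this term is integral too. Since $t/s_i$ and $s_i$ are coprime, $f_i\in\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bary}]
Proposition~\ref{prop:sums} gives $(d-j+2)\beta_j\ge r_j\ge1/t_j$, which is \eqref{eq:bary}. Equality forces $\beta_j=\ldots=\beta_{d+1}$ and $\beta_i=1/s_i$ for $i<j$. This proves (b), the converse being immediate. Assertion (a) follows from Remark~\ref{rem:examples}.

For (c), suppose that equality holds with $j=d+1$. By (b), Lemma~\ref{lem:integral} applies with $k=d$, and $q=v_{d+1}$. Thus $S=q+\conv(o,s_1f_1,\ldots,s_df_d)$ with integral vectors $f_i$. By \eqref{eq:face},
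\[
 0<s_1\cdots s_d\,|\det(f_1,\ldots,f_d)|=\Vol(S)\le\frac1{\beta_1\cdots\beta_d}=s_1\cdots s_d .
\]
So $f_1,\ldots,f_d$ is a basis of $\Z^d$, and $S\cong T^d_{1,d+1}$. The converse is (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Put $a:=d-l+1$ and $t:=t_d$.

\emph{Inequality \eqref{eq:vol}.} Let $F=\conv(v_{i_1},\ldots,v_{i_{l+1}})$ with $i_1<\ldots<i_{l+1}$. Then $i_k\le a+k-1$ for all $k$, so \eqref{eq:face} and Proposition~\ref{prop:products} give
\begin{equation}\label{eq:chain}
 \Vol(F)\le\frac1{\beta_{i_1}\cdots\beta_{i_l}}\le\frac1{\beta_a\cdots\beta_d}\le\frac{2t^2}{t_a}.
\end{equation}
Dividing by $l!$ gives \eqref{eq:vol}.

\emph{Assertion (a).} For the face $F=\conv(o,s_ae_a,\ldots,s_{d-1}e_{d-1},2te_d)$ of $S^d_1$ we have $\Vol(F)=2t\,s_a\cdots s_{d-1}=2t^2/t_a$.

\emph{Assertion (b).} Let $d\ge4$, and suppose that equality holds throughout \eqref{eq:chain}. Proposition~\ref{prop:products} and Theorem~\ref{thm:bary}(b) show that
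\[
 (\beta_1,\ldots,\beta_{d+1})=\Bigl(\frac1{s_1},\ldots,\frac1{s_{d-1}},\frac1{2t},\frac1{2t}\Bigr).
\]
In particular $\beta_1>\ldots>\beta_d$, so equality in the middle of \eqref{eq:chain} forces $F=\conv(v_a,\ldots,v_{d+1})$.

Apply Lemma~\ref{lem:integral} with $k=d-1$. The point $q=(v_d+v_{d+1})/2$ is integral, and we translate it to $o$. With $f_d:=v_d/t$, we then have
\[
 S=\conv(s_1f_1,\ldots,s_{d-1}f_{d-1},\pm tf_d),\qquad p=f_1+\ldots+f_{d-1},
\]
where $f_1,\ldots,f_{d-1}$ are integral. Let $\xi_1,\ldots,\xi_d$ be the coordinates on $\R^d$ with respect to the basis $f_1,\ldots,f_d$. The interior of $S$ is given by
\begin{equation}\label{eq:interior}
 \xi_1,\ldots,\xi_{d-1}>0,\qquad\sum_{i<d}\frac{\xi_i}{s_i}+\frac{|\xi_d|}t<1 .
\end{equation}

We claim that every $z\in\Z^d$ with $|\xi_d(z)|\le1$ has integer coordinates $\xi_i(z)$. After adding integer multiples of $f_1,\ldots,f_{d-1}$, we may assume $0<\xi_i(z)\le1$ for $i<d$. The last expression in \eqref{eq:interior} is then at most $\sum_{i<d}1/s_i+1/t=1$. If it is less than $1$, then $z=p$ has coordinates $(1,\ldots,1,0)$. If it equals $1$, then $z$ has coordinates $(1,\ldots,1,\pm1)$. This proves the claim.

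Now let $L$ be the span of $f_a,\ldots,f_d$. The face $F=\conv(s_af_a,\ldots,s_{d-1}f_{d-1},\pm tf_d)$ spans $L$, and
\[
 2t\,s_a\cdots s_{d-1}\,|\det(f_a,\ldots,f_d)|=\Vol(F)=2t\,s_a\cdots s_{d-1},
\]
with the determinant computed in a basis of $L\cap\Z^d$. So the forms $\xi_a,\ldots,\xi_d$ on $L$ have determinant $\pm1$ in that basis. Theorem~\ref{thm:mink} provides a nonzero $z\in L\cap\Z^d$ with $|\xi_i(z)|<1$ for $a\le i<d$ and $|\xi_d(z)|\le1$. By the claim, $z=\pm f_d$. Thus $f_d$ is integral.

Every integral point can now be moved into the slab $|\xi_d|\le1$ by an integer multiple of $f_d$. By the claim again, $f_1,\ldots,f_d$ is a basis of $\Z^d$. Hence
\[
 S\cong\conv(s_1e_1,\ldots,s_{d-1}e_{d-1},\pm te_d).
\]
By (a), this conclusion applies in particular to $S^d_1$. Therefore $S\cong S^d_1$.
\end{proof}

\begin{remark}[Small dimensions]
The restrictions on $d$ in Theorem~\ref{thm:vol} are necessary, as noted in \cite{AKN15}. Both can be seen in the condition $m\,t_{d-m}\ge2$ used in \eqref{eq:merge}. For $d=2$ the condition fails, and $\Vol(T^2_{1,1})=9>8=2t_2^2$. For $d=3$ it holds with equality. The coordinates $(\frac12,\frac16,\frac16,\frac16)$ belonging to $T^3_{1,2}$ merge to $(\frac12,\frac16,\frac13)$, a rearrangement of $(1/s_1,1/s_2,1/t_3)$. Accordingly, $T^3_{1,2}$ has the same volume as $S^3_1$ without being equivalent to it.
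\end{remark}

\end{document}
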